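\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\st}[1]{\,\big|\,[#1]_1}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\begin{document}
\title[Dyson rank symmetries by residues]
{A residue proof of the symmetries of Dyson's rank function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p>3$, Garvan and Sarma determined the action of $\Gamma_0(p)$ on the
$p$-dissection of Dyson's rank function $R(\zeta_p,q)$. Their proof rests on the
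transformation theory of harmonic Maass forms. We give a short proof that needs no
transformation formula for any mock modular object. One application of the residue
theorem writes the sum of the elements of the dissection as a lattice sum. The
symmetries then follow by changing the summation variables.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan found that the numbers of partitions of $5n+4$, $7n+5$ and $11n+6$ are
divisible by $5$, $7$ and $11$ respectively. Subtracting the number of parts of a
partition from its largest part gives its \emph{rank}. Dyson \cite{Dy} proposed this
statistic to account for the first two congruences, and Atkin and Swinnerton-Dyer
\cite{ASD} showed that it does so.

Write $N(m,n)$ for the number of partitions of $n$ of rank $m$, and $N(k,p,n)$ for
the number whose rank is $k$ modulo $p$. With $(x;q)_n=\prod_{0\le i<n}(1-xq^i)$,
the generating function $R(x,q)=\sum_{m,n}N(m,n)x^mq^n$ has the classical expansions
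\begin{equation}\label{eq:R}
R(x,q)=\sum_{n=0}^\infty\frac{q^{n^2}}{(xq;q)_n(x^{-1}q;q)_n}
=\frac{1-x}{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-xq^n}.
\end{equation}
These are \cite[Eqs (7.2), (7.6)]{Ga88}, once the terms $\pm n$ of the last sum are
combined.

We put $e(t)=\exp(2\pi it)$, $q^t=e(tz)$ for $\Im z>0$, and
$\eta(z)=q^{1/24}(q;q)_\infty$. Throughout, $p>3$ is prime, $\ell$ is an integer not
divisible by $p$, and
\[
\zeta_p=e(1/p),\qquad h=\tfrac12(p-1),\qquad s_p=\tfrac1{24}(p^2-1),\qquad
\rho_\ell=(-1)^\ell\sin(\ell\pi/p).
\]
The character $\chi(n)=\left(\frac{12}{n}\right)$ is even and satisfies
$\chi(n+6)=-\chi(n)$. For $1\le j\le h$ let
\begin{gather*}
\widetilde\Phi_{p,j}(q)=\sum_{n=0}^\infty
\frac{q^{pn^2}}{(q^j;q^p)_{n+1}(q^{p-j};q^p)_n},\qquad
\Phi_{p,j}=\begin{cases}\widetilde\Phi_{p,j}&\text{if }6j<p,\\
\widetilde\Phi_{p,j}-1&\text{if }6j>p,\end{cases}\\
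C_{j,\ell}=4\chi(p)(-1)^j\rho_\ell\sin(6j\ell\pi/p),
\end{gather*}
and set
\begin{equation}\label{eq:Rp}
\mathcal R_p(\zeta_p^\ell,z)=q^{-1/24}R(\zeta_p^\ell,q)
+\sum_{j=1}^hC_{j,\ell}\,q^{-(p-6j)^2/24}\,\Phi_{p,j}(q^p).
\end{equation}

An identity in Ramanujan's lost notebook expresses $\mathcal R_5(\zeta_5,z)$ as a sum
of four infinite products. Building on Bringmann and Ono \cite{BO} and on Ahlgren and
Treneer \cite{AT}, Garvan \cite[Theorem 1.2]{Ga19} proved for every $p$ that
$\eta(p^2z)\mathcal R_p(\zeta_p,z)$ is a weakly holomorphic modular form of weight $1$
on $\Gamma_0(p^2)\cap\Gamma_1(p)$. Its $p$-dissection consists of the following
functions.

\begin{definition}[{\cite[Definition 1.4]{GS}}]\label{def:K}
For $m\in\Z$ let
\begin{align*}
\mathcal K_{p,m}(\zeta_p^\ell,z)=(q^p;q^p)_\infty\Bigg(
&\sum_{\substack{n\ge0\\ n+s_p\equiv m\ (\mathrm{mod}\ p)}}
\ \sum_{k=0}^{p-1}N(k,p,n)\,\zeta_p^{k\ell}\,q^{(n+s_p)/p}\\
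&+\sum_{\substack{1\le j\le h\\ (6j)^2\equiv-24m\ (\mathrm{mod}\ p)}}
C_{j,\ell}\,q^{j(p-3j)/(2p)}\,\Phi_{p,j}(q)\Bigg).
\end{align*}
The last sum has one term if $\left(\frac{-24m}{p}\right)=1$ and is empty otherwise.
\end{definition}

For $A=\sm abcd\in\SL_2(\Z)$ write $F\st A=(cz+d)^{-1}F(Az)$. We give a new proof of
the main theorem of Garvan and Sarma, in the following form.

\begin{theorem}\label{thm:main}
For every $m\in\Z$ and every $A=\sm abcd\in\Gamma_0(p)$,
\[
\mathcal K_{p,m}(\zeta_p^\ell,z)\st A
=\frac{\rho_\ell}{\rho_{d\ell}}\,\zeta_p^{mab}\,
\mathcal K_{p,ma^2}(\zeta_p^{d\ell},z).
\]
In particular, for $A=\sm akpd\in\Gamma_0(p)$,
\begin{equation}\label{eq:GS}
\mathcal K_{p,m}(\zeta_p,z)\st A
=\frac{\sin(\pi/p)}{\sin(d\pi/p)}\,(-1)^{d+1}
\exp\left(\frac{2\pi imak}{p}\right)\mathcal K_{p,ma^2}(\zeta_p^d,z).
\end{equation}
\end{theorem}

Equation \eqref{eq:GS} is \cite[Theorems 1.6 and 4.1]{GS}. We obtain it from an
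explicit formula for
\[
F_\ell(z):=\rho_\ell^{-1}\,\eta(pz)\,\mathcal R_p(\zeta_p^\ell,z/p),
\]
a function that depends on $\ell$ only modulo $p$.

\begin{theorem}\label{thm:sum}
Let $\xi$ be the $p$-th root of unity $-e(3/(2p))$, and put
\[
\epsilon(\lambda,\mu)=(-1)^{\lambda+\mu+\lambda\mu},\qquad
W_\nu(z)=\begin{cases}
\chi(p)-p\,\eta(pz)/\eta(z/p)&\text{if }p\mid\nu,\\
\chi(p)&\text{if }p\nmid\nu.
\end{cases}
\]
Then
\begin{equation}\label{eq:sum}
F_\ell(z)=\frac1\pi\sum_{(\lambda,\mu)\in\Z^2\setminus\{0\}}
\epsilon(\lambda,\mu)\,\xi^{\lambda(\mu+2\ell)}\,
\frac{W_{\mu+\ell}(z)}{\lambda z+\mu}\,
\exp\left(-\frac{3\pi|\lambda z+\mu|^2}{2p\,\Im z}\right).
\end{equation}
\end{theorem}

\begin{example}
Take $p=5$, $\ell=1$ and $z=i$, so that $\eta(5z)/\eta(z/5)=1/\sqrt5$. Ramanujan's
four products give $F_1(i)=-0.6414\ldots$. The terms of \eqref{eq:sum} with
$\lambda^2+\mu^2\le10$ give the same four decimals.
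\end{example}

The proof in \cite{GS} completes the terms of \eqref{eq:Rp} to two families of Maass
forms, and cancels their nonholomorphic parts by an identity for theta functions of
weight $\frac32$. It then transforms the two families separately, using the
multiplier found in \cite[Theorem 4.1]{Ga19}. That result in turn depends on the
Mordell integral transformations of \cite{BO}. We use none of this. Apart from
\eqref{eq:R} and the residue theorem, we need only Euler's pentagonal number theorem
and the following classical fact, which \cite{GS} also uses:
\begin{equation}\label{eq:eta}
\eta(p^2z)/\eta(z)\ \text{ is invariant under }\ \Gamma_0(p^2).
\end{equation}
This is a case of Newman's criterion \cite{Ne}, since $p^2$ is a square congruent to
$1$ modulo $24$.

Several of our ideas have precedents. Combining Lambert series into a function with an
elliptic transformation law goes back to \cite{ASD}. Hickerson and Mortenson \cite{HM}
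split rank generating functions into mock and theta parts without Maass forms, by
means of Appell--Lerch identities. Bringmann, Rolen and Zwegers \cite{BRZ} recover
Jacobi forms of negative index from their poles by contour integration. The
Gaussian-damped lattice sum in \eqref{eq:sum} is modelled on those that Eguchi and
Sugawara \cite{ES} found for completed Appell--Lerch sums. Our last step, an average
over translations, is the matrix computation of \cite[Proposition 4.7]{GS}. What we
add is the observation that $\mathcal R_p(\zeta_p^\ell,z)$ is, up to a simple factor,
a Laurent coefficient of the function $D$ in \eqref{eq:D}, whose residues can be read
off. This gives \eqref{eq:sum} with no completion at all.

Section \ref{sec:prelim} constructs $D$. Theorem \ref{thm:sum} is proved in Section
\ref{sec:sum}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Section
\ref{sec:conc} records two by-products.

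\section{Preliminary definitions and results}\label{sec:prelim}

In this section and the next, $z$ is fixed, $u$ is a complex variable, and
$x^t=e(tu)$.

\subsection{A difference equation for the rank function}
With $v_n=x^{1/2}q^{n/2}$, equation \eqref{eq:R} gives
\begin{equation}\label{eq:G}
G(u)=G(u;z):=\frac{q^{-1/24}R(x,q)}{x^{1/2}-x^{-1/2}}
=\frac1{\eta(z)}\sum_{n\in\Z}\frac{(-1)^nq^{3n^2/2}}{v_n-v_n^{-1}}.
\end{equation}
Thus $G$ is odd and meromorphic, $G(u+1)=-G(u)$, and the poles of $G$ are simple and
lie in $\Z z+\Z$. Define an operator $\sigma$ and monomials $t_n$ by
\[
(\sigma f)(u)=-q^{-3/2}x^{-3}f(u+z),\qquad t_n(u)=\chi(n)\,q^{-n^2/24}x^{-n/2}.
\]
For all integers $j$ and $n$ we then have
\begin{equation}\label{eq:sigma}
(\sigma^jf)(u)=(-1)^jq^{-3j^2/2}x^{-3j}f(u+jz),\qquad \sigma t_n=t_{n+6}.
\end{equation}

The next lemma is a form of the well-known functional equation of the universal mock
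theta function; see \cite[Section 2]{HM}.

\begin{lemma}\label{lem:G}
$(1-\sigma)G=t_1+t_5$.
\end{lemma}

\begin{proof}
After the shift $n\mapsto n-1$, the series for $\sigma G$ is the series \eqref{eq:G}
with its $n$-th term multiplied by $v_n^{-6}$. Since
$(1-v^{-6})/(v-v^{-1})=v^{-1}+v^{-3}+v^{-5}$, we get
\[
(1-\sigma)G=\frac1{\eta(z)}\sum_{k=1,3,5}x^{-k/2}S_k,\qquad
S_k=\sum_{n\in\Z}(-1)^nq^{(3n^2-kn)/2}.
\]
Euler's theorem says that $S_1=(q;q)_\infty$. The substitution $n\mapsto1-n$ shows
that $S_3=0$ and $S_5=-q^{-1}S_1$.
\end{proof}

\subsection{Cancelling the inhomogeneous terms}
Let $H(u)=\chi(p)\,G(pu;p^2z)$. With $(pu,p^2z)$ in place of $(u,z)$, Lemma
\ref{lem:G} reads
\begin{equation}\label{eq:H}
(1-\sigma^p)H=t_p+t_{5p}.
\end{equation}
We define
\begin{equation}\label{eq:D}
D:=G-\sum_{j=-h}^h\sigma^jH-\sum_{p/6<j\le h}\bigl(t_{6j-p}-t_{p-6j}\bigr).
\end{equation}

\begin{prop}\label{prop:ell}
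$D(u+1)=-D(u)$ and $\sigma D=D$.
\end{prop}

\begin{proof}
As $p$ is odd, every term of \eqref{eq:D} changes sign under $u\mapsto u+1$. Both
sums in \eqref{eq:D} telescope when $1-\sigma$ is applied. By \eqref{eq:sigma} and
\eqref{eq:H}, the first gives
\[
\sigma^{-h}(1-\sigma^p)H=t_{3-2p}+t_{3+2p}.
\]
The second gives
\[
t_r+t_{6-r}-t_{3-2p}-t_{3+2p},
\]
where $r\in\{1,5\}$ is the least positive value of $6j-p$. The total is
$t_1+t_5=(1-\sigma)G$.
\end{proof}

\begin{prop}\label{prop:ct}
The constant term of the Laurent expansion of $D$ at $u=\ell/p$ is
\[
\frac{\mathcal R_p(\zeta_p^\ell,z)}{2i\sin(\ell\pi/p)}.
\]
\end{prop}

\begin{proof}
The function $H(\ell/p+u)=(-1)^\ell H(u)$ is odd in $u$, so the term $j=0$ of
\eqref{eq:D} contributes nothing. Let $1\le j\le h$. By the first expansion in
\eqref{eq:R} and the oddness of $G$,
\[
G(\pm pjz;p^2z)=\mp q^{pj/2-p^2/24}\,\widetilde\Phi_{p,j}(q^p).
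\]
Also
\begin{equation}\label{eq:t}
t_{\pm(6j-p)}(\ell/p)=\chi(p)(-1)^{j+\ell}\,\zeta_p^{\mp3j\ell}\,q^{-(p-6j)^2/24}.
\end{equation}
Hence, by \eqref{eq:sigma},
\[
(\sigma^{\pm j}H)(\ell/p)=\mp\, t_{\pm(6j-p)}(\ell/p)\,\widetilde\Phi_{p,j}(q^p).
\]
The last sum in \eqref{eq:D} therefore changes $\widetilde\Phi_{p,j}$ into
$\widetilde\Phi_{p,j}-1$ exactly when $6j>p$, and the constant term is
\[
\frac{q^{-1/24}R(\zeta_p^\ell,q)}{2i\sin(\ell\pi/p)}
+\sum_{j=1}^h\bigl(t_{6j-p}(\ell/p)-t_{p-6j}(\ell/p)\bigr)\,\Phi_{p,j}(q^p).
\]
By \eqref{eq:t}, the difference in parentheses equals
$C_{j,\ell}\,q^{-(p-6j)^2/24}/(2i\sin(\ell\pi/p))$. Now compare with \eqref{eq:Rp}.
\end{proof}

\section{A lattice sum for the rank function}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Put $y=\Im z$ and
\[
f(u)=2i\,(-1)^\ell\,\eta(p^2z)\,D(u+\ell/p).
\]
By Proposition \ref{prop:ct}, the constant term of $f$ at $0$ is $F_\ell(pz)$. By
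Proposition \ref{prop:ell} and \eqref{eq:sigma}, we have $f(u+1)=-f(u)$ and
\begin{equation}\label{eq:quasi}
f(u+\lambda z)=(-1)^\lambda q^{3\lambda^2/2}\,
e\bigl(3\lambda(u+\ell/p)\bigr)f(u)\qquad(\lambda\in\Z).
\end{equation}

\emph{The residues.} The poles of $\sigma^jH$ are simple and lie in
$(p\Z-j)z+\frac1p\Z$. So the poles of $f$ are simple and lie in the lattice
$L=\Z z+\frac1p\Z$. On the real axis the only singular terms of \eqref{eq:D} are $G$
and $H$, and in their series \eqref{eq:G} only the term $n=0$ is singular. Thus
$2i\,\eta(p^2z)D(u)$ has the same principal parts there as
\[
\frac{\eta(p^2z)}{\eta(z)\sin\pi u}-\frac{\chi(p)}{\sin\pi pu}.
\]
It follows that the residue of $f$ at $\mu/p$, for $\mu\in\Z$, is
$-(-1)^\mu W_{\mu+\ell}(pz)/(\pi p)$. For a general point $w=\lambda z+\mu/p$ of $L$
we have
\[
q^{3\lambda^2/2}\,e\bigl(3\lambda(\mu+\ell)/p\bigr)
=e(3\lambda w/2)\,(-\xi)^{\lambda(\mu+2\ell)},
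\]
so \eqref{eq:quasi} gives
\begin{equation}\label{eq:res}
\Res_{u=w}f=-\frac1{\pi p}\,\epsilon(\lambda,\mu)\,\xi^{\lambda(\mu+2\ell)}\,
W_{\mu+\ell}(pz)\,e(3\lambda w/2).
\end{equation}

\emph{The contour integral.} Let $g(u)=f(u)\exp(-3\pi u^2/(2y))$. Then
\[
|g(u)|=M(u)\exp\left(-\frac{3\pi|u|^2}{2y}\right),\qquad
M(u):=|f(u)|\exp\left(\frac{3\pi(\Im u)^2}{y}\right).
\]
The function $M$ has period $1$, and by \eqref{eq:quasi} it has period $z$. Consider
the parallelograms with vertices $\pm(n+\frac12)z\pm(n+\frac1{2p})$ for
$n=1,2,\dots$. Modulo $\Z z+\Z$ their boundaries lie in a fixed compact set that
avoids $L$, so $M$ is bounded on them uniformly in $n$. The integrals of $g(u)/u$
around them therefore tend to $0$, and the residues of $g(u)/u$ sum to $0$.

Since $f$ has at most a simple pole at $0$ and the Gaussian factor is $1+O(u^2)$, the
residue at $0$ is $F_\ell(pz)$. At $w\ne0$ we use \eqref{eq:res} together with
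$w-2i\lambda y=\overline w$, which shows that
\[
e(3\lambda w/2)\exp\left(-\frac{3\pi w^2}{2y}\right)
=\exp\left(-\frac{3\pi|w|^2}{2y}\right).
\]
We obtain the absolutely convergent expansion
\[
F_\ell(pz)=\frac1\pi\sum_{w\in L\setminus\{0\}}
\epsilon(\lambda,\mu)\,\xi^{\lambda(\mu+2\ell)}\,
\frac{W_{\mu+\ell}(pz)}{pw}\exp\left(-\frac{3\pi|w|^2}{2y}\right).
\]
Replacing $z$ by $z/p$ gives \eqref{eq:sum}.
\end{proof}

\section{The symmetry result}\label{sec:main}

\subsection{Matrices that are diagonal modulo $p$}

\begin{prop}\label{prop:diag}
If $B=\sm abcd\in\SL_2(\Z)$ and $b\equiv c\equiv0\pmod p$, then
$F_\ell\st B=F_{d\ell}$.
\end{prop}

\begin{proof}
In the series \eqref{eq:sum} for $F_\ell(Bz)$, change variables to
$(\lambda',\mu')=(\lambda,\mu)B$. As for an Eisenstein series,
\begin{equation}\label{eq:change}
\lambda\,Bz+\mu=\frac{\lambda'z+\mu'}{cz+d},\qquad
\frac{|\lambda\,Bz+\mu|^2}{\Im Bz}=\frac{|\lambda'z+\mu'|^2}{\Im z}.
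\end{equation}
The sign $\epsilon(\lambda,\mu)$ is $1$ exactly on $2\Z^2$, so it equals
$\epsilon(\lambda',\mu')$. Modulo $p$ we have
$(\lambda',\mu')\equiv(a\lambda,d\mu)$ and $ad\equiv1$, whence
\[
\lambda'(\mu'+2d\ell)\equiv\lambda(\mu+2\ell),\qquad
\mu'+d\ell\equiv d(\mu+\ell)\pmod p.
\]
Finally, $\eta(pz)/\eta(z/p)$ is invariant under $B$, by \eqref{eq:eta} applied to
$\sm a{b/p}{pc}d$ at the point $z/p$. Hence
$W_{\mu+\ell}(Bz)=W_{\mu'+d\ell}(z)$. So the $(\lambda,\mu)$ term of $F_\ell(Bz)$ is
$cz+d$ times the $(\lambda',\mu')$ term of $F_{d\ell}(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:Rp},
\[
\rho_\ell F_\ell(z)=(q^p;q^p)_\infty\Bigl(q^{s_p/p}R(\zeta_p^\ell,q^{1/p})
+\sum_{j=1}^hC_{j,\ell}\,q^{j(p-3j)/(2p)}\,\Phi_{p,j}(q)\Bigr).
\]
The integer $j(p-3j)/2$ is congruent to $m$ modulo $p$ if and only if
$(6j)^2\equiv-24m\pmod p$. So $\mathcal K_{p,m}(\zeta_p^\ell,z)$ is the part of this
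series in $q^{1/p}$ whose exponents lie in $m/p+\Z$. With $T=\sm1101$, this means that
\begin{equation}\label{eq:avg}
\mathcal K_{p,m}(\zeta_p^\ell,z)
=\frac{\rho_\ell}{p}\sum_{r\bmod p}\zeta_p^{-mr}\,F_\ell\st{T^r}.
\end{equation}

Let $A=\sm abcd\in\Gamma_0(p)$, and for each $r$ put $r'=d(b+rd)$. Then
\[
T^rAT^{-r'}=\begin{pmatrix}a+rc&b+rd-r'(a+rc)\\ c&d-r'c\end{pmatrix}
\equiv\begin{pmatrix}a&0\\0&d\end{pmatrix}\pmod p,
\]
so Proposition \ref{prop:diag} gives $F_\ell\st{T^rA}=F_{d\ell}\st{T^{r'}}$. The map
$r\mapsto r'$ permutes the residues modulo $p$, with inverse $r\equiv a^2r'-ab$.
Therefore
\begin{align*}
\mathcal K_{p,m}(\zeta_p^\ell,z)\st A
&=\zeta_p^{mab}\,\frac{\rho_\ell}{p}\sum_{r'\bmod p}\zeta_p^{-ma^2r'}\,
F_{d\ell}\st{T^{r'}}\\
&=\frac{\rho_\ell}{\rho_{d\ell}}\,\zeta_p^{mab}\,
\mathcal K_{p,ma^2}(\zeta_p^{d\ell},z),
\end{align*}
by \eqref{eq:avg}. Taking $\ell=1$, $b=k$ and $c=p$ gives \eqref{eq:GS}. \qed

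\section{Concluding remarks}\label{sec:conc}

The proofs never use the primality of $p$. Theorems \ref{thm:main} and \ref{thm:sum}
hold as written for every integer $p>1$ coprime to $6$ and every $\ell$ not divisible
by $p$. The only difference is that the last sum in Definition \ref{def:K} may then
have several terms.

The lattice sum also controls the cusps. For any $B\in\SL_2(\Z)$ and $\Im z\ge1$,
equations \eqref{eq:sum} and \eqref{eq:change} give
\[
F_\ell\st B=O\bigl((1+|W_0(Bz)|)\sqrt{\Im z}\,\bigr).
\]
This grows at most exponentially in $\Im z$, because eta-quotients do. The function
$F_\ell$ is holomorphic on the upper half-plane by its definition. By Proposition
\ref{prop:diag} it is therefore a weakly holomorphic modular form of weight $1$ on
$\Gamma(p)$, and by \eqref{eq:avg} so is each $\mathcal K_{p,m}(\zeta_p^\ell,z)$.
Together with Theorem \ref{thm:main}, this also recovers
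\cite[Theorems 1.2 and 6.3]{Ga19}.

\end{document}
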